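\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Ann{\mathop{\rm Ann}}
\def\Tor{\mathop{\rm Tor}\nolimits}
\def\cor{\mathop{\rm cor}\nolimits}
\def\res{\mathop{\rm res}\nolimits}
\def\Br{\mathop{\rm Br}}
\def\gr{\mathop{\rm gr}}
\def\cd{\mathop{\rm cd}\nolimits}
\def\FF{\mathbb F}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{quest}[prop]{Question}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\medskip}

\begin{document}

\title{Koszul filtrations in Milnor $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Fix a prime $l$. The {\it Milnor algebra} $A(F)=K^M_*(F)/l$ of a field $F$
is generated by the vector space $F^*/F^{*l}$, subject to the quadratic
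relations $\{a,1-a\}=0$. If $F$ contains a primitive $l$-th root of unity,
$A(F)$ is the cohomology algebra of the absolute Galois group of $F$ with
coefficients in $\FF_l$~\cite{V1,V2}. The {\it Koszulity conjecture}, which
goes back to Positselski and Vishik~\cite{PV,Po3}, predicts that the Milnor
algebra of such a field is Koszul.

We prove this conjecture for several large classes of two-dimensional
fields. The tool is a {\it Koszul filtration}, introduced for commutative
algebras by Conca, Trung and Valla~\cite{CTV} and for noncommutative ones by
Piontkovski~\cite{Pi}. One finds a family of ideals generated by linear
forms which is closed under suitable colon ideals, and a single induction
then gives linear resolutions for all of them. No Gr\"obner basis is needed.
Our family consists of all ideals generated by linear forms. When each of
them has a linear resolution, the algebra is called {\it universally
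Koszul}~\cite{Co}.

We show that $A(F)$ is universally Koszul, and so Koszul, in each of the
following cases.

\begin{enumerate}
\item $A_3(F)=0$, and $l=2$ or $l=3$. Larger $l$ are allowed if $F$ has no
separable extensions of degrees between $2$ and $l/2$
(Theorem~\ref{dim2}).
\item $l=2$ and $A_3(F(\sqrt{-1}))=0$ (Theorem~\ref{real}).
\item $l=2$, and $F$ has transcendence degree at most one over $\QQ$ or
$\QQ_p$, or at most two over a finite field (Theorem~\ref{arith}).
\end{enumerate}

For $l=2$, this covers the function fields of all complex, real and
arithmetic surfaces. For every $l$, it covers all absolute Galois groups
which are pro-$l$ groups of cohomological dimension two. The bound over
$\QQ$ in the third case is sharp: the algebra $K^M_*(\QQ(s,t))/2$ is not
universally Koszul (Theorem~\ref{counter}).

The full conjecture is not settled here. In particular, we do not know
whether this last algebra is Koszul, and we cannot remove the extra
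hypothesis for $l\ge5$.

\medskip

The conjecture arose as an approach to the norm residue theorem~\cite{PV}.
It is also equivalent to a description of mixed Tate motives modulo $l$ by
filtered Galois modules~\cite{Po2}. Positselski~\cite{Po3} proved it for
one-dimensional local and global fields, using class field theory and
quadratic Gr\"obner bases. This is the closest earlier result.

Most later work concerns fields whose maximal pro-$l$ Galois group $G$ is
finitely generated. For these, Min\'a\v c, Palaisti, Pasini and T\^an
conjectured universal Koszulity~\cite{MPPT}, and Weigel conjectured that
the graded group algebra of $G$ is Koszul (see~\cite{MPQT1}). Both hold for
groups of elementary type~\cite{MPPT,MPQT1}. Universal Koszulity is also
known when $G$ has at most two relations~\cite{Q}, and Koszulity when $G$ is
mild~\cite{MPQT2}. Approximation of Galois cohomology by finitely generated
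universally Koszul subalgebras is studied in~\cite{Pa}. For $l\le3$, we
obtain both conjectures for all such groups of cohomological dimension two
(Corollary~\ref{groups}). As far as we know, Koszulity was open even for
$\mathbb C(s,t)$ and $\QQ(t)$ with $l=2$.

\medskip

Section~\ref{s1} adapts Koszul filtrations to algebras with infinitely many
generators, and reduces the problem to two conditions. The first concerns
annihilators of linear forms; it follows from known results, collected in
Section~\ref{s2}. The second concerns relations among several linear forms.
It is easy to check in cohomological dimension two (Section~\ref{s3}). For
arithmetic surfaces it is the main difficulty, and in Section~\ref{s4} we
deduce it from Kato's Hasse principle and a lemma on groups acting on
graphs. Section~\ref{s5} contains the example over $\QQ(s,t)$, and
Section~\ref{s6} some questions.

\section{Koszul filtrations without finiteness assumptions}
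\label{s1}

Let $A=k\oplus A_1\oplus A_2\oplus\dots$ be a graded-commutative algebra
over a field $k$, generated by $A_1$. Its components may be
infinite-dimensional. For a graded module $M$ we write
$H_i(M)=\Tor_i^A(M,k)$. For an ideal $J$ and $x\in A_1$, put
$(J:x)=\{y\in A\mid xy\in J\}$ and $\Ann x=(0:x)$.

\begin{definition}
An ideal is linear if it is generated by a subspace of $A_1$. A linear ideal
$I$ is Koszul if $H_i(I)_j=0$ for $j\ne i+1$. The algebra $A$ is Koszul if
the ideal $A_+$ is Koszul, and universally Koszul if every linear ideal is.
\end{definition}

The next proposition is the Koszul filtration argument
of~\cite{CTV,Co,Pi}, with a passage to direct limits added.

\begin{prop}
\label{filt}
Suppose that $(J:x)$ is linear for every finitely generated linear ideal $J$
and every $x\in A_1\setminus J$. Then $A$ is universally Koszul.
\end{prop}

\begin{proof}
We prove that $H_i(I)$ lies in degree $i+1$ for all linear ideals $I$, by
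induction on $i$. The case $i=0$ is clear. Since $\Tor$ commutes with direct
limits, we may assume that $I$ is finitely generated, and use a second
induction on $\dim I_1$. Write $I=J+xA$, with $J$ linear and
$x\in A_1\setminus J$. Then $I/J$ is the module $A/(J:x)$ with its generator
in degree one, so the sequence
$$
H_i(J)_j\to H_i(I)_j\to H_{i-1}\bigl((J:x)\bigr)_{j-1}
$$
is exact. Its outer terms vanish for $j\ne i+1$ by the two inductions.
\end{proof}

\begin{definition}
For a finite-dimensional subspace $X\subset A_1$, put
$$
Z_n(X)=\ker(X\otimes A_n\to A_{n+1}),\qquad
S_n(X)=\sum_{x\in X}x\otimes(\Ann x)_n\ \subset\ Z_n(X).
$$
The elements of $S_n(X)$ are called simple relations.
\end{definition}

\begin{prop}
\label{crit}
The algebra $A$ is universally Koszul if the following conditions hold:

(A) the ideal $\Ann x$ is linear for every $0\ne x\in A_1$;

(B) $Z_n(X)=S_n(X)$ for all $X$ and all $n\ge2$.
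\end{prop}

\begin{proof}
Let $J$ be a finitely generated linear ideal, let $b\in A_1\setminus J$, and
put $X=J_1+kb$. Each $x\in X\setminus J_1$ satisfies $\Ann x\subset(J:b)$.

Take $y\in(J:b)_n$ with $n\ge2$, and write $by=\sum a_iy_i$ with
$a_i\in J_1$. By~(B),
$$
b\otimes y-\sum a_i\otimes y_i=\sum x\otimes z_x,\qquad z_x\in\Ann x.
$$
Apply the linear form $\varepsilon$ on $X$ with $\varepsilon(b)=1$ and
$\varepsilon(J_1)=0$. We get $y=\sum\varepsilon(x)z_x$. By~(A), this element
lies in the ideal generated by $(J:b)_1$. So Proposition~\ref{filt} applies.
\end{proof}

For Milnor algebras with $l=2$, the group $Z_1(X)/S_1(X)$ is a classical
invariant of multiquadratic extensions~\cite{T,STW}. It can be nonzero, so
it matters that~(B) starts with $n=2$. The case $l=2$, $\dim X=2$ is treated
over arbitrary fields in~\cite{MT,Po1}.

\section{Annihilators of linear forms}
\label{s2}

The results of this section are essentially known; see~\cite{BT,Po1}, and
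\cite{OVV} for $l=2$. We use the same letter for an element of $F^*$ and for
its class in $A_1(F)$, and denote the norm maps by $\cor$.

Suppose that ${\rm char}\,F\ne l$. The norm residue theorem~\cite{V1,V2}
states that $A_n(F)=H^n(F,\mu_l^{\otimes n})$. It implies that, for
$b\notin F^{*l}$ and $E=F(\sqrt[l]{b})$, the sequence
\begin{equation}
\label{cyc}
A_n(E)\stackrel{\cor}{\longrightarrow}A_n(F)
\stackrel{b}{\longrightarrow}A_{n+1}(F)
\end{equation}
is exact. For fields without nontrivial extensions of degree prime to $l$
this is~\cite[Proposition~5.2]{V1}. The general case follows by taking norms
from such extensions.

If $l=2$ and $E=F(\sqrt b)$, then every finite Galois module $N$ over
$\FF_2$ has the standard long exact sequence
\begin{equation}
\label{quad}
\dots\to H^n(F,N)\stackrel{\res}{\longrightarrow}H^n(E,N)
\stackrel{\cor}{\longrightarrow}H^n(F,N)
\stackrel{b}{\longrightarrow}H^{n+1}(F,N)\to\dots
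\end{equation}

\begin{definition}
A field is $l$-admissible if it has no separable extension of degree $m$
with $2\le m\le l/2$.
\end{definition}

Every field is $2$-admissible and $3$-admissible. A field whose absolute
Galois group is a pro-$l$ group is $l$-admissible.

\begin{lemma}[Bass--Tate; Merkurjev for $l=3$]
\label{BT}
Let $F$ be $l$-admissible, and either perfect or of characteristic $l$. If
$[E:F]=l$, then $A_n(E)=A_1(E)\cdot A_{n-1}(F)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $E=F(\theta)$, and let $U$ be the $F$-span of the $\theta^i$ with
$0\le i\le l/2$. Since $2\dim U>l$, we have $U\cap zU\ne0$ for all
$z\in E^*$. Polynomials of degree at most $l/2$ split over $F$. Hence $E^*$
is generated by $F^*$ and the elements $\theta-c$ with $c\in F$. For
$c\ne c'$, the identity
$$
\frac{\theta-c}{c'-c}+\frac{\theta-c'}{c-c'}=1
$$
shows that $\{\theta-c,\theta-c'\}\in A_1(E)A_1(F)$. Also
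$\{z,z\}=\{z,-1\}$. This proves the case $n=2$, and the rest follows by
induction.
\end{proof}

\begin{prop}
\label{ann}
Let $F$ be $l$-admissible. If ${\rm char}\,F=l$, assume in addition that
$A_3(F)=0$. Then $A(F)$ satisfies condition~(A).
\end{prop}

\begin{proof}
Let $b\notin F^{*l}$ and $E=F(\sqrt[l]b)$. Suppose first that
${\rm char}\,F\ne l$. Passing to the perfect closure does not change $A(F)$,
so we may assume that $F$ is perfect. By~(\ref{cyc}), Lemma~\ref{BT} and the
projection formula,
$$
(\Ann b)_n=\cor A_n(E)=\cor\bigl(A_1(E)\bigr)\cdot A_{n-1}(F)
\qquad(n\ge1).
$$

Now let ${\rm char}\,F=l$. Three $l$-independent elements would give a
symbol with nonzero logarithmic differential, so $[F:F^l]\le l^2$. Hence $F$
has degree $1$ or $l$ over the $l$-admissible field $F'=F^l(b)=E^l$. By
Lemma~\ref{BT}, $A_2(F)=A_1(F')A_1(F)$. The elements of $F'$ are norms from
$E$, so they annihilate $b$. Thus $(\Ann b)_1$ generates an ideal containing
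all of $A_2(F)$.
\end{proof}

\section{Fields of cohomological dimension two}
\label{s3}

\subsection{The case $A_3=0$}

\begin{theorem}
\label{dim2}
If $F$ is an $l$-admissible field with $A_3(F)=0$, then $A(F)$ is
universally Koszul.
\end{theorem}

\begin{proof}
Condition~(A) is Proposition~\ref{ann}. Condition~(B) holds because
$(\Ann x)_n=A_n(F)$ for all linear forms $x$ and all $n\ge2$.
\end{proof}

If ${\rm char}\,F\ne l$, the hypothesis $A_3(F)=0$ follows from
$\cd_lF\le2$. Examples are the finite extensions of $k(s,t)$, $k((s))(t)$
and $k((s,t))$, with $k$ algebraically closed.

\subsection{Real fields}

Let $l=2$ and ${\rm char}\,F\ne2$, and let $\rho\in A_1(F)$ be the class of
$-1$. Put
$$
B(F)=A(F)/(\rho-1)=\varinjlim\bigl(A_n(F),\rho\bigr).
$$
This is a Boolean ring, since $x^2=\rho x$ for $x\in A_1(F)$. It is zero if
$\sqrt{-1}\in F$. By~(\ref{quad}), the equality $A_{m+1}(F(\sqrt{-1}))=0$
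implies that
\begin{equation}
\label{stable}
A_n(F)\to B(F)\ \mbox{ is surjective for $n\ge m$ and injective for $n>m$.}
\end{equation}

\begin{lemma}
\label{bool}
If $A_{m+1}(F(\sqrt{-1}))=0$, then $Z_n(X)=S_n(X)$ for all $X\subset A_1(F)$
and all $n\ge m$.
\end{lemma}

\begin{proof}
Let $\omega\in Z_n(X)$. The coefficients of its image in $X\otimes B(F)$
generate a finite Boolean ring. So this image can be written as
$\sum_{x\in X}x\otimes e_x$ with orthogonal idempotents $e_x$. From
$\sum xe_x=0$ we get $xe_x=0$ for each $x$.

By~(\ref{stable}), we can lift $e_x$ to $y_x\in A_n(F)$, and then $xy_x=0$.
The coefficients of $\omega-\sum x\otimes y_x$ vanish in $B(F)$. By
(\ref{stable}) again, they are killed by all linear forms. Hence $\omega$ is
simple.
\end{proof}

Together with Propositions~\ref{crit} and~\ref{ann}, the case $m=2$ gives
the following result.

\begin{theorem}
\label{real}
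Let $l=2$. If $A_3(F(\sqrt{-1}))=0$, then $A(F)$ is universally Koszul.
\end{theorem}

This includes all number fields and the function fields of real surfaces.

\subsection{Hilbert series of Galois groups}

\begin{corollary}
\label{groups}
Let $F$ contain a primitive $l$-th root of unity, and let $G$ be its maximal
pro-$l$ Galois group. Suppose that $\cd G\le2$, and that either $l\le3$ or
$G$ is the whole absolute Galois group. Then $A=H^*(G,\FF_l)$ is universally
Koszul.

If $G$ is finitely generated, and is minimally presented by $d$ generators
and $r$ relations, then $\gr\FF_l[[G]]$ is the quadratic dual algebra $A^!$.
In particular, it is Koszul, with Hilbert series $(1-dz+rz^2)^{-1}$.
\end{corollary}

The passage from the first statement to the second is known
(see~\cite{PV,MPQT2}). We include the short argument.

\medskip

\begin{proof}
By the norm residue theorem, $A=A(F)$, so Theorem~\ref{dim2} applies.

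The quadratic parts of the relations of $G$ are dual to the cup product.
Hence $\gr\FF_l[[G]]$ is a quotient of $A^!$, and its Hilbert series
satisfies $h(z)\le A^!(z)$ coefficientwise. By Koszulity,
$A^!(z)=(1-dz+rz^2)^{-1}$. The Golod--Shafarevich inequality, in Vinberg's
form, reads
$$
(1-dz+rz^2)\,\frac{h(z)}{1-z}\ge\frac1{1-z}.
$$
Multiplying by $A^!(z)$ gives $h(z)/(1-z)\ge A^!(z)/(1-z)$. So
$h(z)=A^!(z)$.
\end{proof}

\section{Arithmetic surfaces}
\label{s4}

From now on, $l=2$.

\begin{theorem}
\label{arith}
Let $F$ have transcendence degree at most one over $\QQ$ or $\QQ_p$, or at
most two over $\FF_p$. Then $A(F)$ is universally Koszul.
\end{theorem}

We check conditions (A) and~(B). Both pass to increasing unions of fields,
so we may assume that $F$ is finitely generated over the indicated field. In
characteristic $2$ we have $[F:F^2]\le4$, and two applications of
Lemma~\ref{BT} give $A_3(F)=0$. In the other characteristics,
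condition~(A) holds by Proposition~\ref{ann}. If the transcendence degree is
not the maximal one allowed, then $\cd_2F(\sqrt{-1})\le2$, and
Lemma~\ref{bool} gives~(B).

So we assume that $F$ is a finite separable extension of $k_0(t)$, where
$k_0$ is $\QQ$, $\QQ_p$, or $\FF_p(s)$ with $p$ odd. Then
$\cd_2F(\sqrt{-1})\le3$. By Lemma~\ref{bool}, it remains to prove that
$Z_2(X)=S_2(X)$.

\subsection{Relations as cohomology classes}

Fix $X$, and put
$$
K=F(\sqrt{-1},\sqrt X),\qquad V={\rm Gal}(K/F).
$$
Then $V$ is an elementary abelian $2$-group, and $X$ is a subspace of
$V^*={\rm Hom}(V,\FF_2)$. Let $W$ be the space of functions $x+c$ on $V$,
where $x\in X$ and $c\in\FF_2$. The group acts on it by translations:
$gx=x+x(g)$. Define $V$-modules $P$ and $R$ by the exact sequence
\begin{equation}
\label{RPW}
0\to R\to P\to W\to0,\qquad
P=\FF_2\oplus\bigoplus_{0\ne x\in X}\FF_2[V/\ker x],
\end{equation}
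in which the generators of the summands go to $1$ and to $x$, respectively.

\begin{lemma}
\label{W}
The image of $H^n(F,W)$ in $X\otimes A_n(F)$ is $Z_n(X)$. The equality
$Z_n(X)=S_n(X)$ holds if and only if $H^n(F,P)\to H^n(F,W)$ is surjective.
\end{lemma}

\begin{proof}
The connecting map of $0\to\FF_2\to W\to X\to0$ is the multiplication
$X\otimes A_n(F)\to A_{n+1}(F)$. This gives the first claim. The first
summand of $P$ maps onto the kernel of $H^n(F,W)\to Z_n(X)$. By Shapiro's
lemma and~(\ref{cyc}), the summand indexed by $x$ has image
$x\otimes\cor A_n(F(\sqrt x))=x\otimes(\Ann x)_n$ in $Z_n(X)$.
\end{proof}

\subsection{A lemma on graphs}

We need a rigidity property of projective spaces over $\FF_2$. Angle
brackets denote linear spans.

\begin{lemma}
\label{rigid}
Let $r\colon X\to Y$ be a linear map of finite-dimensional $\FF_2$-spaces.
Let $y\colon X\to Y$ be a function such that
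$$
y(x+x')+y(x)+y(x')\in\langle r(x),r(x')\rangle\qquad\mbox{for all }x,x'.
$$
Then there is a linear map $h\colon X\to Y$ with
$y(x)+h(x)\in\langle r(x)\rangle$ for all $x$.
\end{lemma}

\begin{proof}
Write $X=X_0\oplus\ker r$, identify $X_0$ with its image, and choose a basis
$e_1,\dots,e_m$ of $X_0$. The function $y$ is additive on $\ker r$. After
adding a linear map, we may assume that it vanishes there and on all $e_i$.
Then $y(x+z)\equiv y(x)$ modulo $r(x)$ for $z\in\ker r$, so it is enough to
consider $x\in X_0$.

For $i\ne j$ we have $y(e_i+e_j)\in\langle e_i,e_j\rangle$. Let
$\varepsilon_{ij}$ be the sum of its two coordinates. For distinct $i,j,k$,
$$
y(e_i+e_j+e_k)\in y(e_i+e_j)+\langle e_i+e_j,\,e_k\rangle,
$$
so the $i$-th and $j$-th coordinates of this vector also sum to
$\varepsilon_{ij}$. Hence
$\varepsilon_{ij}+\varepsilon_{jk}+\varepsilon_{ik}=0$, and therefore
$\varepsilon_{ij}=c_i+c_j$ for some $c_i\in\FF_2$.

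Add to $y$ the linear map which sends $e_i$ to $c_ie_i$ and kills $\ker r$.
Now $y(x)\in\langle x\rangle$ whenever $x$ is a sum of at most two basis
vectors. If $x$ is a longer sum and $e_i$ is one of its terms, induction
gives $y(x)\in\langle x,e_i\rangle$. Two different choices of $i$ show that
$y(x)\in\langle x\rangle$.
\end{proof}

\begin{prop}
\label{graph}
Let $V$ act on an oriented graph $\Gamma$, possibly infinite, with a fixed
vertex $v_0$. Suppose that the fixed subgraph $\Gamma^g$ is connected for
every $g\in V$. Put $D=H_1(\Gamma,\FF_2)$. Then the map of coinvariants
$$
(D\otimes R)_V\to(D\otimes P)_V
$$
is injective.
\end{prop}

\begin{proof}
Dually, we must extend any $V$-homomorphism $R\to D^*$ to $P$. Pushing
out~(\ref{RPW}) along it gives an extension
$$
0\to D^*\to N\to W\to0,
$$
and it suffices to split this extension. The map $P\to N$ provides a lift
$u\in N^V$ of $1$, and a lift $n_x\in N^{\ker x}$ of each nonzero $x\in X$.

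{\it Step 1.} For $x\in X$ with a lift $n\in N$, let $f(x)\in H^1(V,D^*)$ be
the class of the cocycle $g\mapsto gn+n+x(g)u$. It does not depend on $n$,
and it is linear in $x$. Taking $n=n_x$, we find that
$$
f(x)=x\cup\varphi_x\qquad\mbox{for some }\varphi_x\in(D^*)^V.
$$
It is enough to show that one $\varphi$ works for all $x$. Indeed, replacing
$u$ by $u+\varphi$ then makes $f=0$. A basis of $X$ then has lifts with zero
cocycles, and these lifts together with $u$ span a submodule mapping
isomorphically onto $W$.

{\it Step 2.} Let $C^0$ be the module of $\FF_2$-valued functions on the
vertices which vanish at $v_0$, and let $C^1$ be the module of functions on
the edges. Since $\Gamma$ is connected, the sequence
$$
0\to C^0\stackrel{d}{\longrightarrow}C^1\to D^*\to0
$$
is exact. Write $V_c$ for the stabilizer of a vertex or an edge $c$. By
Shapiro's lemma, an element of $H^1(V,C^i)$ is a family of characters
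$y_c\in V_c^*$, indexed by the $i$-cells and constant on orbits, with
$y_{v_0}=0$ if $i=0$. For an edge $e$ with ends $v,v'$ we have
$(dy)_e=y_v|_{V_e}+y_{v'}|_{V_e}$. For an invariant function $\lambda$, the
class $x\cup\lambda$ has components $\lambda(c)\,x|_{V_c}$.

The connectedness of $\Gamma^g$ has the following consequence for
$y\in H^1(V,C^0)$:
\begin{equation}
\label{conn}
\begin{array}{l}
\mbox{if $(dy)_e(g)=0$ for all edges $e$ of $\Gamma^g$,}\\
\mbox{then $y_v(g)=0$ for all vertices $v$ of $\Gamma^g$.}
\end{array}
\end{equation}
In particular, $d$ is injective on $H^1(V,C^0)$. So each $\varphi_x$ lifts
to some $\lambda_x\in(C^1)^V$. The image of $f$ thus comes from
$H^1(V,C^1)$, and we can lift $f$ to a linear map
$\tilde f\colon X\to H^1(V,C^1)$. Then
$$
\tilde f(x)=x\cup\lambda_x+dy^x,\qquad y^x\in H^1(V,C^0).
$$

{\it Step 3.} Since $\tilde f$ is linear, the components of
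$d(y^{x+x'}+y^x+y^{x'})$ vanish at the elements of $\ker x\cap\ker x'$. By
(\ref{conn}), the character $y_v^{x+x'}+y_v^x+y_v^{x'}$ vanishes on
$V_v\cap\ker x\cap\ker x'$. So it lies in the span of $x|_{V_v}$ and
$x'|_{V_v}$.

Apply Lemma~\ref{rigid} to the restriction map $X\to V_v^*$, once for each
orbit of vertices other than $v_0$. We obtain $y^x=h(x)+x\cup\mu_x$, where
$h\colon X\to H^1(V,C^0)$ is linear and $\mu_x\in(C^0)^V$. Therefore
$$
\tilde f(x)+dh(x)=x\cup(\lambda_x+d\mu_x).
$$
At an edge $e$, the left side is a linear map $X\to V_e^*$ whose value at
each $x$ is a multiple of $x|_{V_e}$. Such a map is a constant multiple
$\lambda(e)$ of the restriction map. We may choose $\lambda$ constant on
orbits. Then $\tilde f(x)+dh(x)=x\cup\lambda$, and the image $\varphi$ of
$\lambda$ in $(D^*)^V$ satisfies $f(x)=x\cup\varphi$ for all $x$.
\end{proof}

\subsection{The graph of a field}

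Now put $D=A_3(K)$. We first compare its coinvariants with the cohomology of
subfields. We use a theorem of Tate: if $L'/L$ is finite Galois and
$\cd_2L\le3$, then corestriction induces an isomorphism
\begin{equation}
\label{tate}
H^3(L',N)_{{\rm Gal}(L'/L)}\simeq H^3(L,N)
\end{equation}
for every $2$-primary Galois module $N$ over $L$~\cite[Ch.~III, \S3]{NSW}.

\begin{lemma}
\label{coinv}
For every subgroup $H\subset V$, the map $\cor\colon D_H\to A_3(K^H)$ is
injective.
\end{lemma}

\begin{proof}
Let $L=K^H$. If $\sqrt{-1}\in L$, use~(\ref{tate}). Otherwise let
$L'=L(\sqrt{-1})$, with conjugation $\sigma$. By~(\ref{tate}) for $K/L'$, it
suffices to show that the kernel of $\cor\colon A_3(L')\to A_3(L)$ is
$(1+\sigma)A_3(L')$.

We claim that $A_2(L)\to B(L)$ is surjective. The homomorphisms
$B(L)\to\FF_2$ are the orderings of $L$. So $B(L)$ is a ring of functions on
the set of orderings, and a symbol $\{a_1,\dots,a_n\}$ is the indicator
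function of the conditions $a_1<0,\dots,a_n<0$. There is nothing to prove
unless $L$ is a finite extension of $\QQ(t)$. In that case, every valuation
of $L$ with formally real residue field is trivial on $\QQ$, so it has a
cyclic value group. By Br\"ocker's theorem on fans, such a field has reduced
stability index at most two~\cite[Ch.~12, 13]{La}. This means that every
finite system of strict inequalities is equivalent, on the set of orderings,
to a system of two. The claim follows.

By~(\ref{stable}), $A_4(L)$ embeds in $B(L)$. So each element of $A_3(L)$ is
congruent modulo $\rho A_2(L)$ to one killed by $\rho$. That is,
$$
A_3(L)=\rho A_2(L)+\cor A_3(L').
$$
By~(\ref{quad}), the kernel in question is
$\res A_3(L)=\res\cor A_3(L')=(1+\sigma)A_3(L')$.
\end{proof}

Let $Y$ be a regular projective model of $K$ over $\ZZ$, $\ZZ_p$ or $\FF_p$,
according to the choice of $k_0$. To construct it, normalize
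$\mathbb P^1_{\ZZ}$, $\mathbb P^1_{\ZZ_p}$ or
$\mathbb P^1_{\FF_p}\times\mathbb P^1_{\FF_p}$ in $K$, and resolve the
singularities by Lipman's procedure~\cite{Li}. This procedure is canonical,
so $V$ acts on $Y$.

The field $K$ has no orderings. Kato's Hasse
principle~\cite[Theorems~0.7, 0.8, Proposition~5.2]{K} therefore gives an
exact sequence of residue maps
\begin{equation}
\label{kato}
0\to H^3(K,\QQ_2/\ZZ_2(2))\to\bigoplus_C\Br\kappa(C)\{2\}
\to\bigoplus_q\QQ_2/\ZZ_2.
\end{equation}
Here $C$ runs over the integral curves on $Y$, with function fields
$\kappa(C)$, and $q$ over the closed points; $\{2\}$ denotes the $2$-primary
part. The last map sums the local invariants over the branches through $q$.

We read this sequence as the homology of a graph. For $p$-adic curves, a
related description is due to Ducros~\cite{D}.

\begin{lemma}
\label{field graph}
There is a graph $\Gamma$ satisfying the hypotheses of
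Proposition~\ref{graph} with $H_1(\Gamma,\FF_2)\simeq A_3(K)$ as
$V$-modules.
\end{lemma}

\begin{proof}
The vertices are the curves and the closed points of $Y$. Each closed point
of the normalization of a curve $C$ gives an edge from $C$ to its image $q$.
This graph is connected, because $Y$ is a connected projective surface.

If $k_0=\QQ_p$, we merge all horizontal curves into one vertex $v_0$. If
$k_0$ is global, Hilbert's irreducibility theorem gives a place $t=c$ of
$k_0(t)$ with a unique extension to $K$, and we let $v_0$ be the
corresponding curve. In both cases $V$ fixes $v_0$.

Each $\kappa(C)$ is a global field without real places, except for the
horizontal curves in the $p$-adic case. The Brauer group of such a global
field consists of the finite families of local invariants with sum zero. For
the exceptional curves, $\kappa(C)$ is local and its single invariant is
arbitrary. A chain whose boundary vanishes away from $v_0$ is a cycle. So
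(\ref{kato}) gives an equivariant isomorphism
$$
H^3(K,\QQ_2/\ZZ_2(2))\simeq H_1(\Gamma,\QQ_2/\ZZ_2).
$$
By the norm residue theorem, $A_3(L)$ is the $2$-torsion subgroup of
$H^3(L,\QQ_2/\ZZ_2(2))$ for every field $L$ of characteristic different from
$2$. Hence $D=H_1(\Gamma,\FF_2)$.

Let $g\in V$ fix a vertex $v$. Choose an integral chain $\pi$ with boundary
$v-v_0$. Then $\gamma=\pi-g\pi$ is a cycle with $g\gamma=-\gamma$, so
$$
\gamma\otimes\tfrac12=(1-g)\bigl(\gamma\otimes\tfrac14\bigr).
$$
Hence the class $\bar\gamma\in D$ has zero corestriction to the fixed field
of $g$. By Lemma~\ref{coinv}, $\bar\gamma=(1+g)\gamma'$ with $\gamma'\in D$.

The chain $\pi+\gamma'$ modulo $2$ is now $g$-invariant, and its boundary is
$v+v_0$. A pair of edges exchanged by $g$ contributes nothing to the
boundary at a fixed vertex. So the part of this chain lying in $\Gamma^g$
also has boundary $v+v_0$. Thus $\Gamma^g$ is connected.
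\end{proof}

\noindent{\bf Proof of Theorem~\ref{arith}. }
Let $w\in H^2(F,W)$, and let $\delta$ be the connecting map of~(\ref{RPW}).
By Lemma~\ref{W}, we have to prove that $\delta w=0$ in $H^3(F,R)$.

By Lemmas~\ref{bool} and~\ref{W}, the map $H^3(F,P)\to H^3(F,W)$ is
surjective. So $\rho\,\delta w=\delta(\rho w)=0$. By~(\ref{quad}),
$\delta w$ is a corestriction from $F(\sqrt{-1})$. By~(\ref{tate}), it is
then a corestriction from $K$.

Since $H^3(K,N)=D\otimes N$ for every $\FF_2[V]$-module $N$, we have a
commutative square
$$
\begin{array}{ccc}
(D\otimes R)_V&\longrightarrow&(D\otimes P)_V\\[3pt]
{\scriptstyle\cor}\downarrow&&\downarrow{\scriptstyle\cor}\\[3pt]
H^3(F,R)&\longrightarrow&H^3(F,P).
\end{array}
$$
The upper arrow is injective by Proposition~\ref{graph} and
Lemma~\ref{field graph}. The right arrow is injective by Lemma~\ref{coinv},
because $P$ is a sum of modules $\FF_2[V/H]$. The class $\delta w$ comes
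from the upper left corner and vanishes in the lower right one. So it is
zero.\hfill$\square$

\section{An ideal which is not Koszul}
\label{s5}

\begin{theorem}
\label{counter}
The ideal $I$ of $K^M_*(\QQ(s,t))/2$ generated by $s$, $s+1$ and $s+4$ has
$H_1(I)_3\ne0$.
\end{theorem}

We use Milnor's theorem~\cite{M}. For any field $L$, the leading coefficient
and the residues $\partial_Q$ give isomorphisms
\begin{equation}
\label{milnor}
A_n(L(t))\simeq A_n(L)\oplus\bigoplus_Q A_{n-1}(L[t]/Q),
\end{equation}
compatible with multiplication by $A(L)$. Here $Q$ runs over the monic
irreducible polynomials.

Let $F=\QQ(s)$, and let $X\subset A_1(F)$ be spanned by the three given
elements. For an extension $L$ of $F$, write $Z_n(L)$ and $S_n(L)$ for the
relations and the simple relations in $X\otimes A_n(L)$. We start with an
example going back to Shapiro, Tignol and Wadsworth~\cite{STW} (see
also~\cite{HT}), and verify it directly.

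\begin{lemma}
\label{exotic}
The element
$$
\omega=(s+4)\otimes2\ +\ s(s+1)(s+4)\otimes(s+2)\ +\ s\otimes2(s+4)
$$
lies in $Z_1(F)$ but not in $S_1(F)$.
\end{lemma}

\begin{proof}
The image of $\omega$ in $A_2(F)$ has residues $16,1,4,16$ at
$s=0,-1,-2,-4$, and no others. Its leading coefficient is zero, because the
left factors are monic. So $\omega\in Z_1(F)$ by~(\ref{milnor}).

Let $Q\ne s$ be a monic irreducible polynomial in $\QQ[s]$, with a root
$\xi$. Say that $Q$ has {\it type I} if $\xi+1$ or $\xi+4$ is a square in
$\QQ(\xi)$, and {\it type II} if $\xi(\xi+1)$ or $\xi(\xi+4)$ is. Zero
counts as a square.

We claim that the $2$-adic valuation $v_2(Q(0))$ is even if $Q$ has both
types. Otherwise $v(\xi)$ is odd for some normalized valuation $v$ of
$\QQ(\xi)$ above $2$. If $v(\xi)<0$, both elements in the definition of
type~I have odd valuation. If $v(\xi)>v(4)$, the same holds for type~II. If
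$0<v(\xi)<v(4)$, then $v(\xi+4)$ is odd, so $\xi+1=\eta^2$. The two factors
of $\xi=(\eta-1)(\eta+1)$ differ by $2$, so they have equal valuations, and
$v(\xi)$ is even. This proves the claim.

Define a character of $F^*/F^{*2}$ by
$$
\chi(f)=v_2(\mbox{leading coefficient of }f)+
\sum_{Q\ {\rm of\ type\ II}}v_Q(f)\,v_2(Q(0))\pmod2.
$$
Let $c\in\{1,4\}$. If $f$ is a norm from $F(\sqrt{s+c})$, its leading
coefficient is a square up to sign, and each $Q\ne s$ with $v_Q(f)$ odd has
type~I. So $\chi(f)=0$. If $f$ is a norm from $F(\sqrt{s(s+c)})$, each
$Q\ne s$ with $v_Q(f)$ odd has type~II. Then $\chi(f)$ is the $2$-adic
valuation of the lowest coefficient of $f$ at $s=0$, which is a square up to
sign. Again $\chi(f)=0$.

Let $\varepsilon$ be the linear form on $X$ with $\varepsilon(s)=0$ and
$\varepsilon(s+1)=\varepsilon(s+4)=1$. It equals $1$ exactly on the four
elements just considered. By~(\ref{cyc}), $\varepsilon\otimes\chi$ vanishes
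on $S_1(F)$. But $(\varepsilon\otimes\chi)(\omega)=\chi(2)=1$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{counter}. }
First we make $\omega$ a norm. By Lemma~\ref{W}, it is the image of a class
$w\in H^1(F,W)$. Choose a finite extension $L=F(\theta)$ over which $w$
vanishes. By Hilbert's irreducibility theorem, there is $c\in F$ such that
$d=N_{L/F}(c-\theta)$ is not a square. The projection formula gives
$d\cup w=0$. By~(\ref{quad}), $w$ is a corestriction from $F'=F(\sqrt d)$.
So $\omega=\cor\omega'$ with $\omega'\in Z_1(F')$.

By~(\ref{milnor}),
$$
Z_n(F(t))\simeq Z_n(F)\oplus\bigoplus_QZ_{n-1}(F[t]/Q).
$$
If $x\in X$ is a square in $F[t]/Q$, then $\{x,Q\}=0$ by~(\ref{milnor}).
Hence
$$
Z_1(F(t))=Z_1(F)+S_1(F(t)).
$$

Suppose that $H_1(I)_3=0$. This means that
$Z_2(F(t))=Z_1(F(t))\cdot A_1(F(t))$, so
$$
Z_2(F(t))=Z_1(F)\cdot A_1(F(t))+S_2(F(t)).
$$
The residue at $t^2-d$ maps the left side onto $Z_1(F')$. Being
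$A(F)$-linear, it maps the right side into $\res Z_1(F)+S_1(F')$. So
$\omega'$ lies in this sum. Now $\cor\res=0$ and
$\cor S_1(F')\subset S_1(F)$. Hence $\omega\in S_1(F)$, contrary to
Lemma~\ref{exotic}.\hfill$\square$

\section{Open questions}
\label{s6}

\begin{quest}
Let $l\ge5$ and $A_3(F)=0$. Is $\Ann x$ a linear ideal for every nonzero
$x\in A_1(F)$?
\end{quest}

By Proposition~\ref{crit}, a positive answer would remove admissibility from
Theorem~\ref{dim2}.

\begin{quest}
Is the Milnor algebra of an arithmetic surface Koszul for odd $l$?
\end{quest}

Our proof does not extend even to $l=3$, because Lemma~\ref{rigid} fails for
a two-dimensional space over $\FF_3$.

\begin{quest}
Does $K^M_*(\QQ(s,t))/2$ have a Koszul filtration formed by a smaller family
of linear ideals?
\end{quest}

\end{document}
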